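\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sL{{\cal L}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\wt{\widetilde}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\Large \bf An Elementary Proof of the Dirichlet Heat Kernel Estimates
for Subordinate Brownian Motions with Gaussian Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two-sided estimates of Chen, Kim
and Song for the Dirichlet heat kernel of a subordinate Brownian motion with a
Gaussian component in a $C^{1,1}$ open set. The proof needs neither the boundary
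Harnack principle nor the boundary estimates for the heat kernel of killed
Brownian motion, and it involves no chaining. It also shows that the lower bound
holds without any condition on the path distance, and that the large time
estimates hold without any assumed upper bound on the free heat kernel.
\end{abstract}

\bigskip
\noindent {\bf AMS 2000 Mathematics Subject Classification}: Primary
60J35, 47G20, 60J75; Secondary 47D07

\bigskip\noindent
{\bf Keywords and phrases}: Subordinate Brownian motion, Dirichlet heat kernel,
exit time, L\'evy system, barrier, Brownian bridge

\section{Introduction}

The transition density of a Markov process killed outside an open set $D$ solves
the heat equation for its generator with zero data on $D^c$. This function, the
Dirichlet heat kernel, is rarely explicit, and one looks for matching upper and
lower bounds that capture its decay at $\partial D$. For Brownian motion in
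$C^{1,1}$ domains, upper bounds go back to \cite{D, DS} and lower bounds to
\cite{Z, Ch}. The first such result for a jump process, the isotropic stable
process, was obtained in \cite{CKS1}. Factorizations in terms of survival
probabilities, and extensions to unimodal L\'evy processes, followed in
\cite{BGR1, BGR2, BGR3}.

For processes with both a Gaussian part and jumps, Chen, Kim and Song treated
$\Delta+\Delta^{\alpha/2}$ in \cite{CKS2} and a wide class of subordinate
Brownian motions in \cite{CKS}. The proof in \cite{CKS} rests on two substantial
results: the boundary Harnack principle of \cite{KSV2} for the upper bound, and
the Brownian estimate of \cite{Z, Ch} for the lower bound. Bae and Kim \cite{BK}
covered jump parts of scaling order up to and including $2$, again starting from
\cite{Z, Ch}. Wang considered subordinate diffusions \cite{W1} and Lipschitz
open sets \cite{W2}. In \cite{W2}, under scaling conditions on the jumps,
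elliptic and parabolic Carleson estimates and the parabolic Harnack inequality
take the place of the boundary Harnack principle.

The aim of this paper is to prove the main theorem of \cite{CKS} from first
principles. We keep its setting. Let $d\ge1$ and let $S$ be a subordinator whose
Laplace exponent is the complete Bernstein function
\begin{equation}\label{e:phi}
\phi(\lambda)=\lambda+\psi(\lambda),\qquad
\psi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\mu(s)\,ds,\qquad \psi\not\equiv0 .
\end{equation}
Thus $S_t\ge t$, and $\mu$ is completely monotone, hence strictly positive and
log-convex. We assume that for each $K>0$ there is $c(K)$ with
\begin{equation}\label{e:mu}
\mu(s)\le c(K)\,\mu(2s),\qquad 0<s<K .
\end{equation}
Let $W$ be an independent Brownian motion in $\R^d$ with generator $\Delta$ and
density $g_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$, and put $X_t=W_{S_t}$. The density
and the L\'evy density of $X$ are
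$$
p(t,z)=\E\, g_{S_t}(z),\qquad J(z)=j(|z|)=\int_0^\infty g_s(z)\mu(s)\,ds .
$$
The functions $g_s$, $p(t,\cdot)$ and $J$ are radial and decreasing in $|z|$, and
we also write $g_s(|z|)$ and $p(t,|z|)$. The generator of $X$ is
$$
\sL f(y)=\Delta f(y)+\int_{\R^d}\big(f(y+z)-f(y)-{\bf 1}_{\{|z|<1\}}\,
z\cdot\nabla f(y)\big)J(z)\,dz .
$$
For an open set $D$, let $\tau_D=\inf\{s\ge0:X_s\notin D\}$ and
$\delta_D(x)={\rm dist}(x,D^c)$. We denote by $p_D(t,x,y)$ and $\wt p_D(t,x,y)$
the transition densities of $X$ and $W$ killed on leaving $D$, set equal to zero
if $x$ or $y$ is outside $D$. The explicit upper bound in \cite{CKS} is stated
under the hypothesis that, for some $C_1,C_2,C_3\ge1$,
\begin{equation}\label{e:up}
p(t,\rho)\le C_1\Big(t^{-d/2}e^{-\rho^2/(C_2t)}+t^{-d/2}\wedge
\big(t\,j(\rho/C_3)\big)\Big),\quad 0<t\le T,\ 0\le\rho\le{\rm diam}(D).
\end{equation}

For $d\ge2$, an open set $D$ is $C^{1,1}$ with characteristics $(R_0,\Lambda_0)$
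if each $z\in\partial D$ is the origin of orthonormal coordinates
$(\wt y,y_d)$ in which $D\cap B(z,R_0)=\{|y|<R_0,\ y_d>\varphi(\wt y)\}$. Here
$\varphi(0)=0$, $\nabla\varphi(0)=0$, and both the supremum norm and the
Lipschitz constant of $\nabla\varphi$ are at most $\Lambda_0$. For $d=1$ we mean
a union of open intervals whose lengths and mutual distances are at least $R_0$,
and we put $\Lambda_0=1$. Set
$$
a_t(x)=1\wedge\frac{\delta_D(x)}{\sqrt t},
$$
$$
h_{D,b_1,b_2}(t,x,y)=a_t(x)a_t(y)\Big(t^{-d/2}e^{-b_1|x-y|^2/t}
+t^{-d/2}\wedge\big(t\,j(b_2|x-y|)\big)\Big).
$$

\begin{thm}\label{t:main}
Assume \eqref{e:phi} and \eqref{e:mu}. Let $D\subset\R^d$ be a $C^{1,1}$ open set
with characteristics $(R_0,\Lambda_0)$, and let $T>0$.
\begin{description}
\item{\rm (i)} There is $c_1=c_1(R_0,\Lambda_0,T,\psi,d)>0$ such that, on
$(0,T]\times D\times D$,
$$
p_D(t,x,y)\ge c_1\,h_{D,1,1}(t,x,y).
$$
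\item{\rm (ii)} There is $c_2=c_2(R_0,\Lambda_0,T,\psi,d)$ such that, on
$(0,T]\times D\times D$,
$$
p_D(t,x,y)\le c_2\,a_t(x)a_t(y)\,p(t,|x-y|/2).
$$
In particular, if \eqref{e:up} holds, then
$p_D\le c_2C_1\,h_{D,\,1/(4C_2),\,1/(2C_3)}$ there.
\item{\rm (iii)} If $D$ is bounded, there is
$c_3=c_3({\rm diam}(D),R_0,\Lambda_0,T,\psi,d)\ge1$ such that, on
$[T,\infty)\times D\times D$,
$$
c_3^{-1}e^{-\lambda_1t}\delta_D(x)\delta_D(y)\le p_D(t,x,y)\le
c_3\,e^{-\lambda_1t}\delta_D(x)\delta_D(y),
$$
where $-\lambda_1$ is the top eigenvalue of the generator of $X$ killed on
leaving $D$.
\end{description}
\end{thm}

This contains all four parts of \cite[Theorem 1.1]{CKS}. Part (i) there assumes
in addition that path distance and Euclidean distance are comparable in each
component of $D$. Part (ii) there has the parameters $1/(16C_2)$ and
$1/(8\vee4C_3)$, which are smaller than ours, and $h_{D,b_1,b_2}$ is decreasing
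in $b_1$ and $b_2$. Parts (iii) and (iv) there are the two halves of (iii) above,
the second under the hypothesis \eqref{e:up}. We also obtain
\cite[Theorem 1.2]{CKS} without its scaling assumption on $\psi$.

Two observations shorten the proof. For the lower bound, the Gaussian term
matters only when $|x-y|$ is at most of order $t^{1/4}$. In that range, once $x$
and $y$ are moved to depth of order $\sqrt t$, the straight segment between them
stays at depth of order $\sqrt t$. A single Brownian bridge then replaces curves
and chains of balls. For the upper bound, since $S_t\ge t$, a pointwise
inequality between Gaussians passes directly to $p$. As a result, one application
of the strong Markov property bounds $p_D$ by a mean exit time multiplied by the
free kernel, with no near- and off-diagonal cases. That exit time is estimated by
an explicit barrier.

Several ingredients are borrowed, although all are proved below. From \cite{CKS}
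we take the comparison with subordinate killed Brownian motion (see also
\cite{SV}), the domination of the Gaussian term by the jump term (used there at
distances bounded below), the decomposition at an exit time, and the way the
second boundary factor is obtained from the semigroup property. The one-jump
lower bound and the use of mean exit times follow \cite{CKS1, BGR1, BGR2, BGR3}.
The barrier is a variant of that of Mou \cite[Lemma 5.4]{M}, which was used for
Lipschitz boundary decay in \cite{BMS}. Gaussian lower bounds along a segment
are due to van den Berg \cite{vdB}. Inequality \eqref{e:gauss} is the Harnack
inequality of \cite{LY} for the Gaussian kernel, Lemma \ref{l:hopf} is a form of
Hopf's lemma, and Lemma \ref{l:j} is known, see \cite{KSV1}. The test function
bound for exit probabilities is in the spirit of \cite{P}, and the large time
argument is that of intrinsic ultracontractivity \cite{DS}.

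We use the following textbook facts. The kernel $p_D$ is symmetric, continuous
in $y\in D$, increasing in $D$, and satisfies the semigroup identity. For
$x,y\in D$ and a stopping time $\sigma\le\tau_D$, the strong Markov property gives
\begin{equation}\label{e:smp}
p_D(t,x,y)\ge\E_x\big[p_D(t-\sigma,X_\sigma,y);\,\sigma<t\big],
\quad\hbox{with equality if }\sigma\le t/2 .
\end{equation}
The same holds for $W$ and $\wt p_D$. Next, let $U$ be bounded and open,
$x\in U$, and let $\sigma\le\tau_U$ be a bounded stopping time. If $F\ge0$ and
$A$ is a Borel set with ${\rm dist}(A,U)>0$, the L\'evy system formula \cite{IW}
reads
\begin{equation}\label{e:levy}
\E_x\big[F(\sigma,X_\sigma);\,X_\sigma\in A\big]
=\E_x\int_0^\sigma\!\!\int_AF(s,z)J(z-X_s)\,dz\,ds .
\end{equation}
If $f$ is bounded, Borel, and $C^2$ near $\overline U$, Dynkin's formula reads
\begin{equation}\label{e:dynkin}
\E_xf(X_\sigma)=f(x)+\E_x\int_0^\sigma\sL f(X_s)\,ds .
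\end{equation}
(It is It\^o's formula if $f\in C_c^2$ and \eqref{e:levy} if $f$ vanishes near
$\overline U$, and the general $f$ is a sum of two such functions.)

From now on $D$ is as in Theorem \ref{t:main} and $\delta=\delta_D$. The case
$D=\R^d$, where $a_t\equiv1$, is allowed. The symbols $\lesssim$, $\gtrsim$ and
$\asymp$ hide positive constants that depend only on $R_0,\Lambda_0,T,\psi$ and
$d$. We write $s^+=s\vee0$ and $s^-=(-s)\vee0$.

\section{Lower bound estimate}

Put $r_0=\min\{1,R_0/2,1/\Lambda_0\}$. Since
$|\varphi(\wt y)|\le\Lambda_0|\wt y|^2/2$, at each $z\in\partial D$ the inner unit
normal $n$ satisfies
\begin{equation}\label{e:balls}
B(z+r_0n,r_0)\subset D,\qquad B(z-r_0n,r_0)\cap D=\emptyset .
\end{equation}
If $z$ is a boundary point nearest to $x\in D$, then $x=z+\delta(x)n$, because
$B(x,\delta(x))$ is tangent to the second ball. The set $D$ enters the proof only
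through \eqref{e:balls}.

For the small time estimates we may assume $T\ge1$. Fix
$\eps=\eps(r_0,\psi,d)\in(0,r_0/100]$. Any such value works in this section, and
we choose one in \eqref{e:eps}. For $t\in(0,T]$ we work at the scale
$$
r=\eps\sqrt{t/T},\qquad\hbox{so that}\qquad
r\asymp\sqrt t,\qquad 100\,r\le r_0\wedge\sqrt t .
$$

Let $b=2T\phi(1/(2T))$ and $M=b+1$. As $\phi(\lambda)/\lambda$ is decreasing,
$\E e^{-S_s/s}=e^{-s\phi(1/s)}\ge e^{-b}$ for $s\le2T$. Therefore
\begin{equation}\label{e:S}
\P(s\le S_s\le Ms)\ge e^{-b}-e^{-M}>0,\qquad 0<s\le2T .
\end{equation}
By Brownian scaling, the following positive probability does not depend on $t$:
\begin{equation}\label{e:small}
\P_0\Big(\sup_{s\le Mt}|W_s|<r/4\Big)\gtrsim1 .
\end{equation}
Finally, the Cauchy--Schwarz inequality $|z+v|^2/(s+u)\le|z|^2/s+|v|^2/u$ gives
\begin{equation}\label{e:gauss}
g_s(z)\le(1+u/s)^{d/2}e^{|v|^2/4u}\,g_{s+u}(z+v),\qquad s,u>0,\ z,v\in\R^d .
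\end{equation}

\begin{lemma}\label{l:j}
If $\rho\ge r$, then $j(\rho)\lesssim j(\rho+r)$.
\end{lemma}

\pf For $s\le r^2$ we have $g_s(\rho)=2^dg_{4s}(2\rho)\le2^dg_{4s}(\rho+r)$, and
$\mu(s)\lesssim\mu(4s)$ by \eqref{e:mu}. For $s\ge r^2$ we have
$g_s(\rho)\lesssim g_{s+r^2}(\rho+r)$ by \eqref{e:gauss}, and
$\mu(s)/\mu(s+r^2)\le\mu(r^2)/\mu(2r^2)\lesssim1$ by log-convexity and
\eqref{e:mu}. Integrate in $s$ over the two ranges. \qed

\begin{lemma}\label{l:seg}
If $\delta(u),\delta(v)\ge r$ and $|u-v|^2\le4r_0r$, then $\delta>r/2$ on the
segment $[u,v]$.
\end{lemma}

\pf Otherwise, by continuity, $\delta(w)=r/2$ at some point
$w=(1-\theta)u+\theta v$ of the segment. Let $o$ be the center of the exterior
ball in \eqref{e:balls} at a boundary point nearest to $w$. Then
$|w-o|\le r_0+r/2$, while $|u-o|$ and $|v-o|$ are at least $r_0+r$. This is
impossible, since
\begin{align*}
|w-o|^2&=(1-\theta)|u-o|^2+\theta|v-o|^2-\theta(1-\theta)|u-v|^2\\
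&\ge(r_0+r)^2-r_0r>(r_0+r/2)^2 .
\end{align*}
\qed

For $x\in D$, put $\xi_x=x$ if $\delta(x)\ge2r$. Otherwise put $\xi_x=z+2rn$,
where $z$ is a boundary point nearest to $x$. Let
$$
B_x=B(\xi_x,2r),\qquad K_x=\overline{B(\xi_x,r)},
$$
so that $x\in B_x\subset D$. Let $\eta$ be the exit time of $W$ from the annulus
$B_x\setminus K_x$, and let $G_x=\{\eta\le t/4,\ W_\eta\in K_x\}$. The next lemma
supplies all the boundary factors in this section.

\begin{lemma}\label{l:hopf}
For $x\in D$, we have $\P_x(G_x)\gtrsim a_t(x)$ and
$\P_x(\tau_{B_x}>t)\gtrsim a_t(x)$.
\end{lemma}

\pf If $x\in K_x$, then $\P_x(G_x)=1$. Otherwise take $\xi_x$ as the origin, so
that $r<|x|=2r-\delta(x)$, and put $s=r^2/d\le t/4$. The martingale
$g_{s-q}(W_q)$, $0\le q<s$, is bounded when stopped at $\eta$, and it tends to $0$
as $q\uparrow s$ on $\{\eta\ge s\}$. The function $q\mapsto g_q(2r)$ increases on
$(0,s]$, and $\sup_qg_q(r)\le c(d)r^{-d}$. Hence
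$$
g_s(x)=\E_x\big[g_{s-\eta}(W_\eta);\,\eta<s\big]\le g_s(2r)+c(d)r^{-d}\,\P_x(G_x).
$$
By the mean value theorem, $g_s(x)-g_s(2r)\gtrsim r^{-d-1}\delta(x)$. So
$\P_x(G_x)\gtrsim\delta(x)/r\ge a_t(x)$.

If $G_x$ occurs and $W$ then stays within $r/4$ of $W_\eta$ for a time $Mt$, then
$W$ stays in $B_x$ on $[0,Mt]$. If also $S_t\le Mt$, then $\tau_{B_x}>t$. The
second claim now follows from \eqref{e:S} and \eqref{e:small}. \qed

\begin{prop}\label{p:gauss}
If $x,y\in D$ and $|x-y|\le\sqrt{r_0r}$, then
$$
p_D(t,x,y)\gtrsim a_t(x)a_t(y)\,t^{-d/2}e^{-|x-y|^2/t}.
$$
\end{prop}

\pf If $W$ stays in $D$ on $[0,S_t]$, then $X$ stays in $D$ on $[0,t]$. So by
\eqref{e:S},
$$
p_D(t,x,y)\ge\E\,\wt p_D(S_t,x,y)\gtrsim\inf_{t\le s\le Mt}\wt p_D(s,x,y).
$$
Apply \eqref{e:smp} for $W$ at time $\eta$ on the event $G_x$. Then use symmetry
and do the same at $y$. Each step takes time at most $t/4$, so Lemma \ref{l:hopf}
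gives
\begin{equation}\label{e:inside}
p_D(t,x,y)\gtrsim a_t(x)a_t(y)\,
\inf\big\{\wt p_D(q,u,v):\ t/2\le q\le Mt,\ u\in K_x,\ v\in K_y\big\}.
\end{equation}
For such $u$ and $v$ we have $\delta(u),\delta(v)\ge r$ and
$|u-v|\le|x-y|+6r\le2\sqrt{r_0r}$. By Lemma \ref{l:seg}, $\delta>r/2$ on $[u,v]$.
The ratio $\wt p_D(q,u,v)/g_q(u-v)$ is the probability that the Brownian bridge
$$
u+\tfrac sq(v-u)+\big(W_s-\tfrac sqW_q\big),\qquad 0\le s\le q,\quad W_0=0,
$$
stays in $D$. It does so on the event in \eqref{e:small}. Since
$|u-v|^2\le2|x-y|^2+2t$ and $t/2\le q\le Mt$, we get
$$
\wt p_D(q,u,v)\gtrsim g_q(u-v)\gtrsim t^{-d/2}e^{-|x-y|^2/t}.
$$
Insert this in \eqref{e:inside}. \qed

\begin{prop}\label{p:jump}
If $x,y\in D$ and $|x-y|\ge10r$, then
$$
p_D(t,x,y)\gtrsim a_t(x)a_t(y)\,t\,j(|x-y|).
$$
\end{prop}

\pf The distance from a point of $B_x$ to a point of $B_y$ lies between $2r$ and
$|x-y|+8r$. Let $\sigma=\tau_{B_x}\wedge t$. By \eqref{e:smp}, \eqref{e:levy} and
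symmetry,
\begin{align*}
p_D(t,x,y)&\ge\E_x\int_0^\sigma\!\!\int_{B_y}p_{B_y}(t-s,z,y)J(z-X_s)\,dz\,ds\\
&\ge j(|x-y|+8r)\int_0^t\P_x(\tau_{B_x}>s)\,\P_y(\tau_{B_y}>t-s)\,ds .
\end{align*}
Now use Lemma \ref{l:hopf}, and Lemma \ref{l:j} eight times. \qed

\begin{thm}\label{t:low}
On $(0,T]\times D\times D$ we have $p_D\gtrsim h_{D,1,1}$.
\end{thm}

\pf Let $\rho=|x-y|$, and note that $10r\le\sqrt{r_0r}$. If $\rho\le10r$, then
$t^{-d/2}\lesssim t^{-d/2}e^{-\rho^2/t}$, so Proposition \ref{p:gauss} suffices.
If $10r\le\rho\le\sqrt{r_0r}$, add Propositions \ref{p:gauss} and \ref{p:jump}.
If $\rho\ge\sqrt{r_0r}$, then
$$
j(\rho)\ge\int_T^{2T}g_s(\rho)\mu(s)\,ds\gtrsim e^{-\rho^2/4t},\qquad
e^{-3\rho^2/4t}\le\exp\Big(-\frac{3r_0\eps}{4\sqrt{Tt}}\Big)\lesssim t^{1+d/2}.
$$
Thus $t^{-d/2}e^{-\rho^2/t}\lesssim t\,j(\rho)$, and Proposition \ref{p:jump}
suffices. \qed

\section{Upper bound estimate}

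We first prove two inequalities for the free kernel, and then an exit time
estimate. Together they give an upper bound with one boundary factor
(Proposition \ref{p:one}), from which Theorem \ref{t:main} follows quickly.

\begin{lemma}\label{l:free}
Let $0<t\le T$ and $z,v\in\R^d$.
\begin{description}
\item{\rm (i)} If $t/2\le s\le3t/2$ and $|v|\le\sqrt t$, then
$p(s,z)\lesssim p(2t,z+v)$.
\item{\rm (ii)} If $|z|\ge10r$, then $tJ(z)\lesssim p(t/2,z)$.
\end{description}
\end{lemma}

\pf (i) The increment $S'=S_{2t}-S_s$ is independent of $S_s$, and $S_s\ge t/2$.
By \eqref{e:S}, the event $\{t/2\le S'\le3Mt/2\}$ has probability $\gtrsim1$. On
this event, \eqref{e:gauss} gives $g_{S_s}(z)\lesssim g_{S_{2t}}(z+v)$. Take
expectations.

(ii) This is Proposition \ref{p:jump} for $D=\R^d$ at time $t/2$. \qed

Let
$$
m=\int_{\R^d}(1\wedge|z|^2)J(z)\,dz,\qquad
k(s)=\int_{\{|z|<1\}}(|z|-s)^+J(z)\,dz,\quad s>0 .
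$$
The function $k$ is continuous on $(0,\infty)$, and $\int_0^\infty k(s)\,ds\le m/2$
by Fubini's theorem. So we can choose $\eps=\eps(r_0,\psi,d)>0$ with
\begin{equation}\label{e:eps}
\eps\le\frac{r_0}{100(d+m)},\qquad\int_0^{3\eps}k(s)\,ds\le\frac12 .
\end{equation}

\begin{lemma}\label{l:exit}
Let $x\in D$ with $\delta(x)<r$. Put $U=D\cap B(x,r)$ and
$\sigma=\tau_U\wedge(t/2)$. Then
$$
\E_x\sigma\le t\,a_t(x)\qquad\hbox{and}\qquad\P_x(X_\sigma\in D)\lesssim a_t(x).
$$
\end{lemma}

\pf Let $V$ be the continuous function that vanishes on $(-\infty,0]$, is
constant on $[3r,\infty)$, and satisfies
$$
V'(s)=\int_s^{3r}\Big(\frac1{3r}+2k(q)\Big)dq,\qquad 0<s<3r .
$$
By \eqref{e:eps}, $0\le V'\le2$, and so $0\le V\le6r\le1$. The function
$V(s)-2s^-$ is concave on $\R$. Hence
\begin{equation}\label{e:conc}
V(s')-V(s)\le V'(s)(s'-s)+2(s')^-,\qquad 0<s<3r,\ s'\in\R .
\end{equation}
Take as origin the center of the exterior ball in \eqref{e:balls} at a boundary
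point nearest to $x$, so that $|x|=r_0+\delta(x)$. Put
$$
f(y)=V\big(|y|-r_0+\delta(x)\big).
$$
For $y\in\overline U$ we have $|y|\ge r_0$, and $s:=|y|-r_0+\delta(x)$ lies in
$(0,3r)$. So $f$ is $C^2$ near $\overline U$, and
$$
\Delta f(y)=V''(s)+\frac{d-1}{|y|}V'(s)\le-\frac1{3r}-2k(s)+\frac{2d}{r_0}.
$$
For $z\in\R^d$, the number $s'=s+|y+z|-|y|$ satisfies $(s')^-\le(|z|-s)^+$ and
$$
s'-s\le\frac{|y+z|^2-|y|^2}{2|y|}\le\frac{y\cdot z}{|y|}+\frac{|z|^2}{2r_0}.
$$
Therefore \eqref{e:conc} yields
$$
f(y+z)-f(y)-z\cdot\nabla f(y)\le\frac{|z|^2}{r_0}+2(|z|-s)^+ .
$$
We use this for $|z|<1$, and $f(y+z)-f(y)\le1\le1/r_0$ for $|z|\ge1$. The integral
part of $\sL f(y)$ is then at most $m/r_0+2k(s)$. The terms in $k$ cancel, and by
\eqref{e:eps},
$$
\sL f\le-\frac1{3r}+\frac{2d+m}{r_0}\le-\frac1{6r}\qquad\hbox{on }\overline U .
$$
Since $f\ge0$ and $f(x)\le4\delta(x)$, formula \eqref{e:dynkin} gives
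$\E_x\sigma\le24\,r\delta(x)\le t\,a_t(x)$.

Now apply \eqref{e:dynkin} to $f_0(y)=1-e^{-|y-x|^2/r^2}$. As $0\le f_0\le1$ and
its second derivatives are $\lesssim r^{-2}$, we have
$\sL f_0\lesssim r^{-2}\asymp t^{-1}$. Hence
$\P_x(|X_\sigma-x|\ge r)\lesssim\E_x\sigma/t$. If $X_\sigma\in D$, then either
$|X_\sigma-x|\ge r$ or $\sigma=t/2$, and $\P_x(\sigma=t/2)\le2\,\E_x\sigma/t$. This
proves the second claim. \qed

\begin{prop}\label{p:one}
On $(0,T]\times D\times D$ we have $p_D(t,x,y)\lesssim a_t(x)\,p(2t,x-y)$.
\end{prop}

\pf If $\delta(x)\ge r$, then $a_t(x)\gtrsim1$, and the claim follows from
$p_D\le p$ and Lemma \ref{l:free}(i). Otherwise let $\sigma$ be as in Lemma
\ref{l:exit}, and let $A=\{z:|z-x|>\sqrt t\}$. By \eqref{e:smp},
$$
p_D(t,x,y)\le\E_x\big[p(t-\sigma,X_\sigma-y);\,X_\sigma\in D\setminus A\big]
+\E_x\big[p(t-\sigma,X_\sigma-y);\,X_\sigma\in A\big].
$$
By Lemma \ref{l:free}(i), the first term is
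$\lesssim p(2t,x-y)\,\P_x(X_\sigma\in D)$. For the second, note that
$|z-X_s|\ge\sqrt t-r\ge10r$ when $z\in A$ and $s<\sigma$. By \eqref{e:levy}, Lemma
\ref{l:free}(ii), the semigroup identity and Lemma \ref{l:free}(i), in this order,
the second term equals
\begin{align*}
\E_x\int_0^\sigma\!\!\int_AJ(z-X_s)\,p(t-s,z-y)\,dz\,ds
&\lesssim\frac1t\,\E_x\int_0^\sigma p\big(\tfrac{3t}2-s,X_s-y\big)\,ds\\
&\lesssim\frac{\E_x\sigma}t\,p(2t,x-y).
\end{align*}
Lemma \ref{l:exit} completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{t:main}:} (i). This is Theorem \ref{t:low}.

\medskip\noindent
(ii). By the semigroup identity, symmetry, and Proposition \ref{p:one} at time
$t/2$,
\begin{align*}
p_D(t,x,y)&=\int_Dp_D(t/2,x,z)\,p_D(t/2,y,z)\,dz\\
&\lesssim a_t(x)a_t(y)\int_{\R^d}p(t,x-z)\,p(t,y-z)\,dz .
\end{align*}
Every $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. So the last
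integral is at most $2p(t,|x-y|/2)$, which proves the first assertion. For the
second, apply \eqref{e:up} with $\rho=|x-y|/2$.

\medskip\noindent
(iii). Here $T>0$ is arbitrary, and constants may also depend on
${\rm diam}(D)$. Since $p(T,\cdot)\le(4\pi T)^{-d/2}$, parts (i) and (ii) give
\begin{equation}\label{e:rank}
p_D(T,x,y)\asymp\delta(x)\delta(y),\qquad x,y\in D .
\end{equation}
Let $P^D_s$ be the semigroup with kernel $p_D(s,\cdot,\cdot)$. By \eqref{e:rank},
$P^D_T$ is a compact self-adjoint operator on $L^2(D)$ with a positive kernel. Its
top eigenvalue $e^{-\lambda_1T}$ therefore has an eigenfunction $\Phi\ge0$, since
taking absolute values does not decrease the quadratic form. For the version
$\Phi=e^{\lambda_1T}P^D_T\Phi$, the identity $P^D_s\Phi=e^{-\lambda_1s}\Phi$ holds
everywhere in $D$ for all $s\ge0$. Normalize $\Phi$ by
$\int_D\delta\,\Phi\,dx=e^{-\lambda_1T}$. Then \eqref{e:rank} gives
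$\Phi\asymp\delta$. It follows that
$$
P^D_s\delta\asymp e^{-\lambda_1s}\delta\quad(s\ge0),\qquad
e^{-\lambda_1T}\asymp\int_D\delta^2\,dx\asymp1,
$$
where the last step uses that $D$ contains a ball of radius $r_0$. So for
$t\ge T$, by \eqref{e:rank} again,
$$
p_D(t,x,y)=P^D_{t-T}\big[p_D(T,\cdot,y)\big](x)\asymp
\delta(y)\,P^D_{t-T}\delta(x)\asymp e^{-\lambda_1t}\delta(x)\delta(y).
$$
\qed

\begin{thebibliography}{99}
\small

\bibitem{BK} J. Bae and P. Kim, On estimates of transition density for
subordinate Brownian motions with Gaussian components in $C^{1,1}$-open sets.
arXiv:1710.05478.

\bibitem{vdB} M. van den Berg, A Gaussian lower bound for the Dirichlet heat
kernel. {\it Bull. London Math. Soc.} {\bf 24} (1992), 475--477.

\bibitem{BMS} A. Biswas, M. Modasiya and A. Sen, Boundary regularity of mixed
local-nonlocal operators and its application. arXiv:2204.07389.

\bibitem{BGR1} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the
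fractional Laplacian with Dirichlet conditions. {\it Ann. Probab.} {\bf 38}
(2010), 1901--1923.

\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar, Dirichlet heat kernel for
unimodal L\'evy processes. {\it Stochastic Process. Appl.} {\bf 124} (2014),
3612--3650.

\bibitem{BGR3} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and
survival probability for unimodal L\'evy processes. {\it Probab. Theory Related
Fields} {\bf 162} (2015), 155--198.

\bibitem{CKS1} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the
Dirichlet fractional Laplacian. {\it J. Eur. Math. Soc.} {\bf 12} (2010),
1307--1329.

\bibitem{CKS2} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for
$\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets. {\it J. London Math. Soc.}
{\bf 84} (2011), 58--80.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Dirichlet heat kernel estimates for
subordinate Brownian motions with Gaussian components. {\it J. Reine Angew.
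Math.} {\bf 711} (2016), 111--138. Theorem numbers refer to the version of March
2013, arXiv:1303.6626.

\bibitem{Ch} S. Cho, Two-sided global estimates of the Green's function of
parabolic equations. {\it Potential Anal.} {\bf 25} (2006), 387--398.

\bibitem{D} E. B. Davies, The equivalence of certain heat kernel and Green
function bounds. {\it J. Funct. Anal.} {\bf 71} (1987), 88--103.

\bibitem{DS} E. B. Davies and B. Simon, Ultracontractivity and the heat kernel
for Schr\"odinger operators and Dirichlet Laplacians. {\it J. Funct. Anal.}
{\bf 59} (1984), 335--395.

\bibitem{IW} N. Ikeda and S. Watanabe, On some relations between the harmonic
measure and the L\'evy measure for a certain class of Markov processes.
{\it J. Math. Kyoto Univ.} {\bf 2} (1962), 79--95.

\bibitem{KSV1} P. Kim, R. Song and Z. Vondra\v cek, Potential theory of
subordinate Brownian motions revisited. In {\it Stochastic Analysis and
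Applications to Finance}, World Scientific, 2012, 243--290.

\bibitem{KSV2} P. Kim, R. Song and Z. Vondra\v cek, Potential theory of
subordinate Brownian motions with Gaussian components. {\it Stochastic Process.
Appl.} {\bf 123} (2013), 764--795.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator. {\it Acta Math.} {\bf 156} (1986), 153--201.

\bibitem{M} C. Mou, Existence of $C^\alpha$ solutions to integro-PDEs.
arXiv:1801.01028.

\bibitem{P} W. E. Pruitt, The growth of random walks and L\'evy processes.
{\it Ann. Probab.} {\bf 9} (1981), 948--956.

\bibitem{SV} R. Song and Z. Vondra\v cek, Potential theory of subordinate killed
Brownian motion in a domain. {\it Probab. Theory Related Fields} {\bf 125}
(2003), 578--592.

\bibitem{W1} J.-M. Wang, Dirichlet heat kernel estimates of subordinate diffusion
processes with diffusive components in $C^{1,\alpha}$ open sets.
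arXiv:2403.06791.

\bibitem{W2} J.-M. Wang, Dirichlet heat kernel estimates for isotropic L\'evy
processes with Gaussian components in Lipschitz open sets. arXiv:2503.12128.

\bibitem{Z} Q. S. Zhang, The boundary behavior of heat kernels of Dirichlet
Laplacians. {\it J. Differential Equations} {\bf 182} (2002), 416--430.

\end{thebibliography}

\end{document}
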